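\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Strong Asymptotics for Chebyshev Polynomials\\ on Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least deviation of a monomial, in real variables or in complex variables and their conjugates, from polynomials of lower total degree on a convex body of any dimension. For a tame (for example, semialgebraic) body in general position, and for almost every direction of the exponents, we prove that it is asymptotically equal to the largest least deviation on an inscribed ellipse. For purely real monomials we assume that the body is smooth or a simple polytope. With a weight, this gives Bernstein's formula in several variables. For an arbitrary convex body in general position the two quantities have the same order. For the cross-polytope we obtain explicit asymptotics in all interior directions.
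\end{abstract}

\section{Introduction}

We consider a convex body $K\subset\R^d$, $d\ge2$, that is, a compact convex set with nonempty interior. Write $\R^d=\C^p\times\R^{d-2p}$. A \emph{frame of type $p$} is a system of linear forms $\ell=(\ell_1,\dots,\ell_d)$ obtained from
\[
(z_1,\bar z_1,\dots,z_p,\bar z_p,x_1,\dots,x_{d-2p})
\]
by composition with an element of $GL_d(\R)$. Changing the frame amounts to changing the position of $K$. The monomials of total degree $n$ are
\[
\ell^k=\ell_1^{k_1}\cdots\ell_d^{k_d},\qquad n=k_1+\dots+k_d .
\]
For $p=0$ they are the usual real monomials, and for $2p=d$ the complex non-analytic ones. We let $n\to\infty$ so that $k/n$ tends to a point of the simplex $\Sigma=\{\theta:\theta_j>0,\ \sum\theta_j=1\}$.

Let $\Pi_n$ be the space of polynomials of total degree at most $n$ with complex coefficients, and let $\|\cdot\|_K$ be the uniform norm. A \emph{weight} is a positive continuous function $\rho$ on $K$. The least deviation of a homogeneous polynomial $H$ of degree $n\ge1$ is
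\[
L_\rho(H)=\min_{T\in H+\Pi_{n-1}}\|\rho T\|_K .
\]
The minimizers are called Chebyshev polynomials. An \emph{ellipse in $K$} with \emph{vector} $c$ is a map
\[
f(\zeta)=a+c\zeta^{-1}+\bar c\zeta,\qquad a\in\R^d,\quad c\in\C^d,
\]
of the unit circle $\T$ into $K$. It degenerates to a segment if $\bar c\in\T c$. With $\int_\T$ denoting the mean value, put
\begin{equation}\label{M}
G_\rho(f)=\exp\int_\T\log\rho(f),\qquad
M_\rho(H)=\max_f\big(|H(c)|+|H(\bar c)|\big)G_\rho(f),
\end{equation}
where the maximum is over all ellipses in $K$. We omit the index when $\rho=1$. The number $|H(c)|+|H(\bar c)|$ is the least deviation of $H$ on the ellipse itself. Thus \eqref{M} is a problem in $3d$ real parameters, whatever the degree.

On $[-1,1]$, Bernstein's formula states that $L_\rho(x^n)\sim2^{1-n}\exp\int_\T\log\rho(\Re\zeta)$. It is the starting point of the theory of strong asymptotics in one variable, see Widom \cite{W} and, for later developments, \cite{CSYZ,BERW}. In several variables the least deviations of all monomials are known for the cube \cite{EZ}, the disc \cite{G} and the triangle \cite{NX}. Moale and Yuditskii \cite{MY} solved the problem for the ball in $\C^2$ by reducing it to an interval, and computed the limit of $L^{1/n}$. Otherwise, in dimension three and higher, there are exact results for special monomials \cite{X} and numerical ones in low degrees \cite{DF}. The cross-polytope is singled out in \cite{DF} as a case missing from the literature.

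For general sets, root asymptotics are expressed through the Robin function by results of Bloom and Calvi \cite{B,BC}. For a convex body this function is described by inscribed ellipses, see Burns, Levenberg and Ma`u \cite{BLM}, and also \cite{Ma}. Alpan, Bayraktar and Levenberg \cite{ABL} have introduced Widom factors in several variables and proved lower bounds, mainly for product sets. To our knowledge, no strong asymptotics were available for a general class of bodies.

We call $K$ \emph{tame} if it is definable in the o-minimal structure $\R_{\rm an,exp}$ \cite{DM1,DM2}. This includes all polytopes, all semialgebraic bodies, all bodies with real analytic boundary, and all the balls $\sum|x_j|^q\le1$, $q\ge1$. Our main result is

\begin{theorem}\label{th1}
Let $K$ be a tame convex body. If $p=0$, assume that $K$ has $C^1$ boundary or is a simple polytope. Then for almost every frame $\ell$ of type $p$ there is an open set $\Sigma_\ell\subset\Sigma$ of full measure such that, for every weight $\rho$,
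\begin{equation}\label{main}
L_\rho(\ell^k)=(1+o(1))\,M_\rho(\ell^k)
\end{equation}
as $n\to\infty$ and $k/n$ tends to a point of $\Sigma_\ell$. Moreover, let $\rho=1$, let $T_k$ be any Chebyshev polynomial, and let $f$ be any ellipse attaining $M(\ell^k)$. Then
\begin{equation}\label{poly}
\big\|T_k(f(\zeta))-\ell^k(c)\zeta^{-n}-\ell^k(\bar c)\zeta^n\big\|_{L^2(\T)}=o\big(L(\ell^k)\big).
\end{equation}
\end{theorem}

In particular, \eqref{main} holds along a set of multi-indices of density one. Some frames have to be excluded: for the cube $[-1,1]^d$ and $k_j\ge1$ one has $L(x^k)=2^{d-n}$ and $M(x^k)=2^{1-n}$. The proof gives a criterion that can also be checked for a prescribed frame.

\begin{theorem}\label{th2}
Let $K=\{|x_1|+\dots+|x_d|\le1\}$. For $k_j\ge1$ define $\lambda>0$ by $\sum_j\arctan(k_j/\lambda)=\pi/2$. Then, as $n\to\infty$ and $k/n$ tends to any point of $\Sigma$,
\[
L(x^k)=(1+o(1))\,2^{1-n}\prod_{j=1}^d\Big(\frac{k_j^2}{k_j^2+\lambda^2}\Big)^{k_j/2}.
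\]
For equal exponents this reads $L(x^k)\sim2\big(\tfrac12\sin\tfrac{\pi}{2d}\big)^n$.
\end{theorem}

Without assumptions on the body we do not obtain the constant, but we determine the exact order.

\begin{theorem}\label{th3}
Let $K$ be an arbitrary convex body and let $p$ be arbitrary. For almost every pair $(\ell,\theta)$ and every $R>0$ there is a constant $C$ such that
\[
M(\ell^k)\le L(\ell^k)\le C\,M(\ell^k)\qquad\text{whenever }|k-n\theta|\le R\sqrt n .
\]
\end{theorem}

The proofs represent $\ell^k$ as an integral of powers of linear forms and replace each power by a polynomial of Faber type. For Theorems \ref{th1} and \ref{th2} we show that the result concentrates near the extremal ellipses. Its amplitude there is the modulus of an outer function, and can therefore be made constant without loss.

The use of inscribed ellipses in polynomial inequalities goes back to Sarantopoulos \cite{S}. The kernels of Section 2 are a real counterpart of Lempert's dual maps \cite{Le}, and the estimate derived from them follows the argument of K\"ovari and Pommerenke \cite{KP} for Faber polynomials of planar convex sets.

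\section{Reduction to powers of linear forms}

Let $\cE\subset\C^d$ be the set of vectors of all ellipses in $K$. It is a convex body, invariant under conjugation and under multiplication by $\T$, and $\cE\cap\R^d=(K-K)/4$. It is the Robin indicatrix of \cite{BLM}, but we use no pluripotential theory. Clearly $\|H\|_\cE\le M(H)\le2\|H\|_\cE$. We begin with the lower bound.

\begin{proposition}\label{lower}
For $T\in H+\Pi_{n-1}$ and every ellipse $f$ in $K$,
\begin{equation}\label{pars}
\big(|H(c)|+|H(\bar c)|\big)^2+\int_\T\big|T(f)-H(c)\zeta^{-n}-H(\bar c)\zeta^n\big|^2\le\|T\|_K^2 .
\end{equation}
In particular $L(H)\ge M(H)$. For a fixed weight, $L_\rho(H)\ge(1-o(1))M_\rho(H)$ as $n\to\infty$, uniformly in $H$.
\end{proposition}

\begin{proof}
The Laurent polynomial $T(f)$ has extreme terms $H(c)\zeta^{-n}$ and $H(\bar c)\zeta^n$. Choose $\zeta_0\in\T$ at which they have the same argument. The left side of \eqref{pars} is the mean of $|T(f)|^2$ over the $2n$ points $\zeta_0e^{\pi ij/n}$.

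The functions $\rho(f)$ form a compact subset of $C(\T)$. Hence for $\eps>0$ there is $N$ such that each $f$ admits a polynomial $D$ of degree at most $N$, without zeros in the closed unit disc, with $1\le\rho(f)|D|\le1+\eps$ on $\T$. After multiplying $T$ by a unimodular constant, the coefficient $\gamma$ of $\zeta^{-n}$ in $\Re T(f)$ satisfies $2|\gamma|=|H(c)|+|H(\bar c)|$. For $2n>N$ the trigonometric polynomial $2\Re(\gamma\zeta^{-n}D/D(0))$ has the same extreme terms as $\Re T(f)$. It takes the values $\pm2|\gamma D/D(0)|$ alternately at $2n$ points. The difference of the two polynomials cannot change sign $2n$ times, and $|T(f)|\le\|\rho T\|_K|D|$. Therefore
\[
\|\rho T\|_K\ge2|\gamma|/|D(0)|\ge2|\gamma|G_\rho(f)/(1+\eps).\qedhere
\]
\end{proof}

By a \emph{kernel} we mean a finite sum
\[
\Phi(\zeta,x)=\sum_lg_l(x)\frac{1+\omega_l\zeta}{1-\omega_l\zeta},\qquad\omega_l\in\T,
\]
where the $g_l$ are real affine functions, nonnegative on $K$, whose sum is a constant $\tau>0$. Let $g_l^0$ be the linear part of $g_l$. We call $\tau$ the \emph{mass} and $w=-2\sum\omega_lg_l^0$ the \emph{form} of the kernel. The part of $\Phi$ that is linear in $x$ equals $-\zeta w(x)+O(\zeta^2)$.

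Multiplying the $g_l$ by $|\lambda|$ and the $\omega_l$ by $\lambda/|\lambda|$ changes $(\tau,w)$ into $(|\lambda|\tau,\lambda w)$; we call this rescaling. A family of kernels is smooth if the number of terms is fixed and the $g_l$, $\omega_l$ depend smoothly on the parameters.

For every ellipse $f$ in $K$, with $\mu_l=g_l(f(\bar\omega_l))\ge0$, we have
\begin{equation}\label{ident}
\Phi(\zeta,f(\zeta))=\sum_l\mu_l\frac{1+\omega_l\zeta}{1-\omega_l\zeta}-i\Im w(c),\qquad\sum_l\mu_l=\tau-\Re w(c).
\end{equation}
Indeed, the left side is a rational function, imaginary on $\T$ and equal to $\tau-w(c)$ at $0$. By reflection it is also regular at $\infty$. Its poles on $\T$ are those of the sum on the right, so the two differ by an imaginary constant. It follows from \eqref{ident} that $\|w\|_\cE\le\tau$.

\begin{proposition}\label{kernel}
Every complex linear form $w\ne0$ is the form of a kernel of mass $\|w\|_\cE$ with at most $3d+1$ terms.
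\end{proposition}

\begin{proof}
Fix an interior point $a_0$ of $K$. The pairs $(a,c)\in\R^{3d}$ that give ellipses in $K$ are described by the inequalities $g(a+c\omega+\bar c\bar\omega)\ge0$. Here $\omega\in\T$, and $g$ is affine, nonnegative on $K$, with $g(a_0)=1$. These affine functions of $(a,c)$ form a compact family, which contains the constant $1$, and all of them equal $1$ at $(a_0,0)$. So the convex cone they generate is closed. By Farkas' lemma it contains $\|w\|_\cE-\Re w(c)$. Carath\'eodory's theorem gives
\[
\|w\|_\cE-\Re w(c)=\sum_{l=1}^{3d+1}g_l(a+c\omega_l+\bar c\bar\omega_l)
\]
identically in $(a,c)$, with $g_l\ge0$ on $K$. This is the assertion.
\end{proof}

Given a kernel and a polynomial $A(\zeta)$ with $A(0)=1$, let $F_n(x)$ be the coefficient of $\zeta^n$ in $\tau^{n+1}A(\zeta)/\Phi(\zeta,x)$. In this expansion every factor $x$ comes with at least one factor $\zeta$, and therefore
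\[
F_n\in w^n+\Pi_{n-1}.
\]
For $x\in K$ the function $\tau/\Phi(\cdot,x)$ has positive real part in the unit disc and equals $1$ at $0$. Let $\sigma_x$ be its Herglotz measure, which is a probability measure. Then
\begin{equation}\label{herg}
F_n(x)=2\tau^n\int e^{-int}A(e^{it})\,d\sigma_x(t),\qquad n>\deg A .
\end{equation}
On the circle $\Phi(e^{it},x)=i\psi(t,x)$, where $\psi=\sum g_l(x)\cot\frac12(t+\arg\omega_l)$. Thus $\partial_t\psi\le-\tau/2$, and $\sigma_x$ consists of the masses $\tau/(2|\partial_t\psi|)$ at the zeros of $\psi(\cdot,x)$.

\begin{proposition}\label{upper}
For every linear form, $L(w^n)\le2\|w\|_\cE^n$. For every homogeneous $H$ of degree $n$,
\[
L(H)\le2\binom{n+d-1}{d-1}\|H\|_\cE .
\]
\end{proposition}

\begin{proof}
The first claim follows from Proposition \ref{kernel} and \eqref{herg} with $A=1$.

Let $\cD\supset\cE$ be a smooth, strongly convex, $\T$-invariant body. For $c\in\partial\cD$ let $v_c$ be the linear form with $v_c(c)=\|v_c\|_\cD=1$. The Cauchy--Leray formula for convex domains \cite[Ch.~IV]{R} states that $H(z)=\int H(c)(1-v_c(z))^{-d}d\sigma(c)$ inside $\cD$, where $\sigma$ is a probability measure on $\partial\cD$. Taking the terms of degree $n$ gives $H=\binom{n+d-1}{d-1}\int H(c)v_c^n\,d\sigma(c)$. Now use that $L$ is a norm, and let $\cD$ shrink to $\cE$.
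\end{proof}

\section{Leading term in a regular direction}

Fix a frame. For $z\in\C^d$ we write $z_j=\ell_j(z)$, and for a linear form $w=\sum w_j\ell_j$. Put
\[
h_\theta(z)=\sum\theta_j\log|z_j|,\qquad m(\theta)=\max_\cE h_\theta,\qquad w^c=\sum\theta_j\ell_j/c_j .
\]
Thus $\|\ell^k\|_\cE=e^{nm(k/n)}$, and $\Re w^c$ is the differential of $h_\theta$ at $c$. A point $c\in\cE$ with $h_\theta(c)=m(\theta)$ is called a \emph{maximizer}. For a maximizer, $\|w^c\|_\cE=w^c(c)=1$ by convexity of $\cE$.

We call $\theta^*\in\Sigma$ \emph{regular} if the following two conditions hold for $\theta$ near $\theta^*$.
\begin{itemize}
\item[(R1)] The maximizers form finitely many disjoint circles $\T c^\nu(\theta)$, with $c^\nu$ continuous. Every relation $\overline{c^\nu}\in\T c^{\nu'}$ that holds at $\theta^*$ holds identically.
\item[(R2)] For each $c=c^\nu(\theta)$ there are kernels $\Phi_{\theta,s}$, where $s\in\R^{d-1}$ is near $0$. They are smooth in $s$, with all derivatives continuous in $(\theta,s)$. Their forms satisfy $w(c)=1$, and at $s=0$ we have $w=w^c$, $\tau=1$. Finally, with
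\[
u_j=w_jc_j,\qquad U=\sum\theta_j\log(u_j/\theta_j),
\]
the Hessian of $\Re U-\log\tau$ in $s$ is positive definite at $(\theta^*,0)$.
\end{itemize}
Since $\sum u_j=1$ and $\tau\ge w(c)=1$, both $U$ and $\log\tau$ vanish with their gradients at $s=0$. So for some $\delta,\eps_0>0$ and all $\theta$ near $\theta^*$,
\begin{equation}\label{good}
\Re U\ge\Re U-\log\tau\ge\eps_0|s|^2,\qquad|s|\le\delta .
\end{equation}

\begin{proposition}\label{regular}
If $k/n$ tends to a regular point $\theta^*$, then \eqref{main} and \eqref{poly} hold.
\end{proposition}

In the rest of this section $\theta=k/n\to\theta^*$. To each $c=c^\nu(\theta)$ we associate the homogeneous polynomial
\begin{equation}\label{Hnu}
\begin{split}
H_\nu(z)&=\frac{k!}{n!\,(2\pi i)^{d-1}}\int_{|s|\le\delta}w(z)^nu^{-k}\,\frac{du_1\wedge\dots\wedge du_{d-1}}{u_1\cdots u_d}\\
&=n^{(d-1)/2}\int_{|s|\le\delta}w(z)^ne^{-nU}b_k(s)\,ds .
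\end{split}
\end{equation}
By Stirling's formula, the functions $b_k$ converge uniformly to a continuous function $b$.

\begin{lemma}\label{local}
With a suitable orientation of the contours, there is $\eps>0$ such that for large $n$
\[
\Big\|\ell^k-\sum_\nu\ell^k(c^\nu)H_\nu\Big\|_\cE\le e^{n(m(\theta)-\eps)}.
\]
Moreover, $H_\nu(c^\nu)\to1$.
\end{lemma}

\begin{proof}
Put $y_j=z_j/c_j$, so that $w(z)=\sum u_jy_j$. The integrand in \eqref{Hnu} is a closed holomorphic form on $\{u\in\mathbb P^{d-1}:u_1\cdots u_d\ne0\}$, written in the chart $\sum u_j=1$. Its integral over the torus $|u_j|=\theta_j$ is $y^k$. On a fixed compact chain it is bounded by a power of $n$ times $\varphi^n$, where
\[
\varphi=\Big|\sum u_jy_j\Big|\prod|\theta_j/u_j|^{\theta_j}.
\]

First let $z=c$. Then $\varphi<1$ on the torus and on our contour, except at the point $u=\theta$. Near this point $\varphi=e^{-\Re U}$, and $\Re U$ has a nondegenerate minimum on each of the two surfaces. Choose holomorphic Morse coordinates $v$ in which $U=\sum v_j^2$. Near $v=0$ both surfaces are graphs over $\Re v$, contained in the cone $|\Im v|<|\Re v|$ for $v\ne0$. The linear homotopy between these graphs stays in the cone. Hence, with a suitable orientation, the torus and the contour differ by a boundary and by a compact chain on which $\varphi<1$. The construction is uniform in $\theta$, and the last inequality persists for $z$ near $c$. By Stokes' theorem and homogeneity,
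\[
H_\nu(z)=\ell^k(z)/\ell^k(c)+O(e^{-\eps n})
\]
in a fixed neighborhood of $\T c^\nu(\theta^*)$.

Next take $z\in\cE\setminus\T c^\nu(\theta^*)$ and consider the contour for $\theta^*$. By \eqref{good}, $\varphi\le\tau e^{-\Re U}<1$ for $s\ne0$. If $\varphi=1$ at $s=0$, then $d\varphi\ne0$ there, since otherwise all the $y_j$ would be equal and unimodular. So a small translation in the hyperplane $\sum u_j=1$ moves the contour into $\{\varphi<1\}$, while its boundary stays in this set. This persists for nearby $(z,\theta)$. By compactness, $H_\nu$ is exponentially small on $\cE$ outside any neighborhood of $\T c^\nu(\theta^*)$.

Finally, $e^{-nm(\theta)}\ell^k$ is exponentially small on $\cE$ outside the union of these neighborhoods.
\end{proof}

Let $P_\nu\in H_\nu+\Pi_{n-1}$ be obtained from \eqref{Hnu} by replacing $w^n$ with the polynomial $F_n$ of the kernel $\Phi_{\theta,s}$. Here we use a polynomial $A=A_\nu$ that does not depend on $k$ or $s$.

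\begin{lemma}\label{beam}
There is exactly one ellipse $f=f^\nu$ in $K$ with vector $c^\nu(\theta^*)$. There are also a finite set $Z\subset\T$, a constant $C_0$, and a continuous function $\gamma$ on $\T\setminus Z$ with $\inf\gamma>0$ and $\int_\T\log\gamma=0$, which have the following property. If $|A|\le\eps$ in a neighborhood of $Z$ in $\T$, and $x_k\to x$ in $K$, then
\begin{equation}\label{beamest}
\limsup|P_\nu(x_k)|\le C_0\eps+\sum_{\zeta\in\T\setminus Z,\ f(\zeta)=x}\frac{|A(\zeta)|}{\gamma(\zeta)} .
\end{equation}
The set $Z$ may be replaced by any larger finite set.
\end{lemma}

\begin{proof}
We first work at $\theta^*$; double primes denote Hessians in $s$ at $s=0$. Let $B=U''$. Its real part is positive definite. From $H_\nu(c)\to1$ and \eqref{Hnu} we get
\begin{equation}\label{norm}
(2\pi)^{(d-1)/2}|b(0)|=|\det B|^{1/2}.
\end{equation}
Let $f$ be any ellipse in $K$ with vector $c$. By \eqref{ident},
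\begin{equation}\label{onf}
\Phi_s(\zeta,f(\zeta))=\sum\mu_l(s)\frac{1+\omega_l(s)\zeta}{1-\omega_l(s)\zeta},\qquad\mu_l\ge0,\quad\sum\mu_l=\tau-1 .
\end{equation}
So each $\mu_l$ vanishes with its gradient at $0$, the matrices $B_l=\mu_l''$ are positive semidefinite, and $\sum B_l=(\log\tau)''$. In particular, for $\zeta\ne\bar\omega_l(0)$ the point $x=f(\zeta)$ solves the $d$ affine equations
\begin{equation}\label{system}
\Phi_0(\zeta,x)=0,\qquad\nabla_s\Phi_s(\zeta,x)|_{s=0}=0 .
\end{equation}
The determinant of this system is a rational function of $\zeta$. Near $0$ it equals
\[
(-\zeta)^d\det(w,\partial_{s_1}w,\dots,\partial_{s_{d-1}}w)+O(\zeta^{d+1}).
\]
The forms $\partial_{s_j}w$ are independent over $\C$, because $B$ is invertible. They vanish at $c$, while $w(c)=1$. Hence the determinant is not identically zero. Let $Z$ contain its zeros on $\T$ and the points $\bar\omega_l(0)$. For $\zeta\in\T\setminus Z$ the only solution of \eqref{system} is $f(\zeta)$. This proves that $f$ is unique.

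Now apply \eqref{ident} to $\Phi_0$ and the ellipse $f(e^{i\alpha}\zeta)$, whose vector is $e^{-i\alpha}c$. We get $\psi(t-\alpha,f(e^{it}))=\sin\alpha+O(\alpha^2)$ for $e^{it}\notin Z$. Thus
\begin{equation}\label{speed}
\partial_t\psi(t,x)=-1\qquad\text{at }s=0,\ x=f(e^{it}).
\end{equation}
Define
\[
Q(\zeta)=B-\sum B_l+\sum B_l\frac{1+\omega_l(0)\zeta}{1-\omega_l(0)\zeta},\qquad
\gamma=\Big|\frac{\det Q}{\det B}\Big|^{1/2}.
\]
Then $Q(0)=B$, and $\Re Q\ge(\Re U-\log\tau)''>0$ in the closed disc, away from the poles. Therefore $\inf\gamma>0$, and the rational function $\det Q$ has no zeros or poles in the open disc. Jensen's formula gives $\int_\T\log\gamma=0$.

To prove \eqref{beamest}, take a continuous $\chi:\T\to[0,1]$ that vanishes near $Z$ and equals $1$ where $|A|>\eps$. In \eqref{herg} write $A=\chi A+(1-\chi)A$. By \eqref{good}, the second term contributes at most $C_0\eps$ to $P_\nu$. For the same reason, the region outside any fixed neighborhood of $s=0$ contributes $o(1)$.

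By the implicit function theorem, for $(\theta,s,y)$ near $(\theta^*,0,x)$ the zeros of $\psi(\cdot,y)$ in the support of $\chi$ lie on finitely many branches $t(\theta,s,y)$. Each branch contributes
\[
n^{(d-1)/2}\int e^{-n(U-\log\tau+it)}\,\frac{\tau\,(\chi A)(e^{it})}{|\partial_t\psi|}\,b_k\,ds,\qquad t=t(\theta,s,x_k).
\]
Replace $s$ by $s/\sqrt n$. By \eqref{good} and dominated convergence, the modulus of this integral is
\begin{equation}\label{gauss}
\frac{|(\chi A)(\zeta)\,b(0)|}{|\partial_t\psi|}\,\Big|\int_{\R^{d-1}}e^{-i\xi_k\cdot s-\frac12Ss\cdot s}\,ds\Big|+o(1).
\end{equation}
Here $\xi_k=\sqrt n\,\nabla_st(\theta,0,x_k)$ is real, while $\zeta=e^{it}$, $\partial_t\psi$ and $S=(U-\log\tau+it)''$ are taken at $(\theta^*,0,x)$. Since $\Re S>0$, also $\Re S^{-1}>0$. The Gaussian integral has modulus
\[
(2\pi)^{(d-1)/2}|\det S|^{-1/2}\exp\big(-\tfrac12\Re S^{-1}\xi_k\cdot\xi_k\big).
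\]
Hence \eqref{gauss} tends to zero unless $\nabla_st(\theta^*,0,x)=0$. In the latter case \eqref{system} holds, so $x=f(\zeta)$. Then \eqref{speed} gives $t''=\psi''$, and \eqref{onf} gives $S=Q(\zeta)$. By \eqref{norm}, the upper limit of \eqref{gauss} is at most $|A(\zeta)|/\gamma(\zeta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{regular}]
Put $\varkappa_\nu=2$ if $\overline{c^\nu}$ is a maximizer for $\theta^*$, and $\varkappa_\nu=1$ otherwise. If the images of $f^\nu$ and $f^{\nu'}$ have infinitely many common points, then they are the same nondegenerate ellipse or two collinear segments. In both cases $c^{\nu'}\in\T c^\nu\cup\T\overline{c^\nu}$. By the uniqueness in Lemma \ref{beam}, the two maps then differ by a rotation or reflection of $\T$, and have the same $G_\rho$.

Choose one finite set $Z$ that serves for all $\nu$ and contains the parameters of all the other intersection points. Then a point of $f^\nu(\T\setminus Z)$ has at most $\varkappa_\nu$ representations of the form $f^{\nu'}(\zeta)$.

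Fix $\eps>0$. For each $\nu$, the logarithm of $(1+\eps)\gamma\,G_\rho(f^\nu)/\rho(f^\nu)$ has positive mean. Lowering this function on short arcs around $Z$, we get a positive continuous minorant $g$ with $g\le\eps$ near $Z$ and $\int_\T\log g>0$. Approximate $\log g$ uniformly by the real part of a polynomial $q$, and then $e^{q-q(0)}$ by its Taylor polynomial. This gives $A_\nu$ with $A_\nu(0)=1$ and $|A_\nu|\le g$ on $\T$.

Let $P=\sum\ell^k(c^\nu)P_\nu$. Apply \eqref{beamest} along convergent subsequences of points where $\rho|P|$ is maximal. We obtain
\[
\limsup e^{-nm(\theta)}\|\rho P\|_K\le C\eps+(1+\eps)\max_\nu\varkappa_\nu G_\rho(f^\nu),
\]
with $C$ independent of $\eps$. By Lemma \ref{local} and Proposition \ref{upper}, the leading form of $P$ can be changed to $\ell^k$ by adding a polynomial of norm $o(e^{nm(\theta)})$. Therefore
\[
L_\rho(\ell^k)\le(1+o(1))\,e^{nm(\theta)}\max_\nu\varkappa_\nu G_\rho(f^\nu).
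\]
By compactness and uniqueness, ellipses in $K$ with vectors $c^\nu(\theta)$ converge to $f^\nu$. Together with (R1), this shows that the right side is at most $(1+o(1))M_\rho(\ell^k)$. Proposition \ref{lower} now gives \eqref{main}, and \eqref{poly} follows from \eqref{pars}.
\end{proof}

\section{Maximizers in general position}

In this section $K$ is an arbitrary convex body. Put
\[
\cN=\cN(\cE)=\{(z,w):z\in\cE,\ \|w\|_\cE=w(z)=1\}.
\]
This is the set of boundary points of $\cE$ with their normalized outer normals. The nearest point map identifies it, in a bi-Lipschitz way, with the boundary of the parallel body of $\cE$ at distance $1$. So $\cN$ is a Lipschitz manifold of dimension $2d-1$. In the same way, its real points form a Lipschitz manifold $\cN_\R$ of dimension $d-1$. The circle acts on $\cN$ by $(z,w)\mapsto(\lambda z,\bar\lambda w)$.

We call a maximizer $c$ \emph{nondegenerate} if
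\[
h_\theta(z)\le m(\theta)-\eps\dist(z,\T c)^2
\]
for some $\eps>0$ and all $z\in\cE$ near $c$. Write such a point as $z=\lambda(c+y)$ with $w^c(y)=0$. Then $|\lambda|\le1$ and
\begin{equation}\label{taylor}
h_\theta(z)-m(\theta)=\log|\lambda|+q(y)+O(|y|^3),\qquad q(y)=-\tfrac12\Re\sum\theta_jy_j^2/c_j^2 .
\end{equation}
In view of \eqref{taylor}, nondegeneracy already follows from $h_\theta(z)\le m(\theta)-\eps|y|^2$.

We call a point of $\cN$ \emph{smooth} if near it $\cN$ is a $C^\infty$ submanifold that carries a smooth family of kernels with mass $1$ and form $w$.

\begin{lemma}\label{smooth}
Let $c(\theta)$ be a continuous branch of maximizers. If at $\theta^*$ the maximizer $c$ is nondegenerate and $(c,w^c)$ is smooth, then this branch satisfies {\rm(R2)}.
\end{lemma}

\begin{proof}
The map $\Theta(z,v)=(v_jz_j)_j$ sends $\cN$ to the complex hyperplane $\sum u_j=1$. It is constant on the orbits of $\T$, and $\Theta(c,w^c)=\theta$. Take a smooth curve $(z(r),v(r))$ in $\cN$ through $(c,w^c)$ along which $\Theta=\theta^*+O(r^2)$. Since $v(r)$ supports $\cE$ at $z(r)$, we have $\Re v(z')=0$. Hence
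\[
\frac{d}{dr}h_{\theta^*}(z)=\Re\sum(\theta_j^*-v_jz_j)\frac{z_j'}{z_j}=O(r^2).
\]
Nondegeneracy gives $z'(0)\in i\R c$, and $v'(0)$ is determined by $z'(0)$. So the kernel of $d\Theta$ is one-dimensional. Thus $\Theta$ is a submersion whose local fibers are arcs of orbits.

Choose a smooth local section of $\Theta$, and identify $\R^{d-1}$ with $\{s\in\R^d:\sum s_j=0\}$. Let $(z,v)$ be the point of the section over $\theta+is$. Define $\Phi_{\theta,s}$ by rescaling the kernel at this point so that $w=v/v(c)$ and $\tau=1/|v(c)|$. For $s=0$ the point lies on the orbit of $(c,w^c)$, so $w=w^c$ and $\tau=1$. Finally,
\[
\Re U-\log\tau=\sum\theta_j\log\Big|\frac{v_jc_j}{\theta_j}\Big|
=h_\theta(c)-h_\theta(z)+\frac12\sum\theta_j\log\Big(1+\frac{s_j^2}{\theta_j^2}\Big),
\]
and $h_\theta(z)\le h_\theta(c)$. So the Hessian is positive definite.
\end{proof}

Now let the frame vary. Let $\cP$ be the manifold of pairs $\eta=(\ell,\theta)$ with $\ell$ of type $p$, and write $h_\eta$, $m(\eta)$, $w^c_\eta$. Define $j'$ by $\ell_{j'}=\overline{\ell_j}$ on $\R^d$. We call $(\eta,c)$ \emph{exceptional} if $\bar c\in\T c$ and $\theta_j=\theta_{j'}$ for all $j$.

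\begin{lemma}\label{mixed}
Suppose that all $c_j\ne0$ and that $(\eta,c)$ is not exceptional. Then $z\mapsto\nabla_\eta h_\eta(z)$ is an immersion of $\mathbb P^{d-1}$ at $c$, and $\eta\mapsto w_\eta^c$ is a submersion into $\{w:w(c)=1\}$ at $\eta$.
\end{lemma}

\begin{proof}
The two differentials are transposes of each other, so it suffices to prove the first claim. Varying $\theta$, and then the frame, we see that the gradient determines the quantities
\[
\log|c_l/c_j|,\qquad\theta_j\,c_l/c_j+\theta_{j'}\,\overline{c_{l'}/c_{j'}} .
\]
Suppose that a tangent vector annihilates all of them. By the first group it is, modulo $\C c$, of the form $(i\xi_jc_j)_j$ with real $\xi_j$. Put $\beta_j=\ell_j(\bar c)/c_j=\overline{c_{j'}}/c_j$, so that $\beta_{j'}=1/\bar\beta_j$. The second group gives
\[
\theta_j\beta_j(\xi_l-\xi_j)=\theta_{j'}\beta_l(\xi_{l'}-\xi_{j'}).
\]
Take $l=j'$. Since $\beta_j$ and $\beta_{j'}$ have the same argument, we get $\xi_{j'}=\xi_j$. Consequently $\theta_j\beta_j=\theta_{j'}\beta_l=\theta_{j'}\beta_{l'}$ whenever $\xi_j\ne\xi_l$.

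If $\xi$ is not constant, such pairs $(j,l)$ form a connected graph on all the indices. It follows in turn that all $|\beta_l|=1$, that $\theta_j=\theta_{j'}$ for all $j$, and that all the $\beta_j$ are equal. This is the exceptional case.
\end{proof}

\begin{proposition}\label{generic}
For almost every $\eta\in\cP$ all maximizers are nondegenerate. In particular, they form finitely many circles.
\end{proposition}

\begin{proof}
Locally $m(\eta)$ is a maximum of functions with uniformly bounded second derivatives. By Alexandrov's theorem it has a second order expansion at almost every $\eta$. For such $\eta$, for $z\in\cE$ near a maximizer $c$, and for small increments $e$,
\[
h_\eta(z)+\nabla_\eta h_\eta(z)\cdot e-C|e|^2\le m(\eta+e)\le m(\eta)+\nabla m(\eta)\cdot e+C|e|^2 .
\]
Taking $z=c$ shows that $\nabla m(\eta)=\nabla_\eta h_\eta(c)$. Taking for $e$ a small multiple of the difference of the gradients, we get
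\begin{equation}\label{alex}
h_\eta(z)\le m(\eta)-\eps|\nabla_\eta h_\eta(z)-\nabla_\eta h_\eta(c)|^2 .
\end{equation}
By Lemma \ref{mixed}, $c$ is nondegenerate unless $(\eta,c)$ is exceptional. For $p\ge1$ this finishes the proof, since the conditions $\theta_j=\theta_{j'}$ define a null set.

Let $p=0$ and $c\in\R^d$. In the notation of \eqref{taylor}, the $\theta$-components of \eqref{alex} give
\begin{equation}\label{half}
h_\eta(z)-m(\eta)\le-\eps'|\Re y|^2+O(|y|^3).
\end{equation}
The real triples $(c,w,\eta)$ with $w=w^c_\eta$ form a bundle over $\{w(c)=1\}$, homogeneous under $GL_d(\R)$, with fibers of dimension $\dim\cP-d+1$. The multiplicative group $r>0$ acts freely on the fibers by
\[
\ell_j\mapsto\ell_j^{(r)}=r\ell_j+(1-r)\ell_j(c)w,
\]
and this action commutes with $GL_d(\R)$. The part of the bundle over $\cN_\R$ is a Lipschitz manifold of dimension $\dim\cP$.

Consider the triples in which $c$ is a maximizer for $(\ell,\theta)$, but not for any $(\ell^{(r)},\theta)$ with $r>1$. They form a Borel subset of this manifold that meets each orbit at most once. By Fubini's theorem it is a null set, and so is its projection to $\cP$.

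We may therefore assume that $c$ is a maximizer for $(\ell^{(r)},\theta)$ with some $r>1$. Since $\ell_j^{(r)}(z)=\lambda(c_j+ry_j)$, this means that $\log|\lambda|+r^2q(y)\le O(|y|^3)$. Hence
\[
h_\eta(z)-m(\eta)\le-\frac{r^2-1}2\sum\frac{\theta_j}{c_j^2}\big((\Im y_j)^2-(\Re y_j)^2\big)+O(|y|^3).
\]
A suitable convex combination of this inequality and \eqref{half} proves nondegeneracy.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th1}]
We use the following facts about definable sets \cite{DM1,DM2}. A definable family of nonempty sets has a definable selection. Finitely many definable sets and maps admit a common finite decomposition into analytic cells on which the maps are analytic. The frontier of a cell has smaller dimension, and dimension is additive over fibers of constant dimension. In particular, a definable null set has positive codimension.

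By Proposition \ref{regular} and Fubini's theorem, it suffices to find an open set of full measure in $\cP$ at every point of which $\theta$ is regular for $\ell$.

\smallskip\noindent\emph{Nonexceptional maximizers.}
Select definably, at every point of $\cN$, a kernel given by Proposition \ref{kernel}. Cell decomposition shows that the nonsmooth points lie in a definable set $\cN_0$ of dimension at most $2d-2$. Smoothness is invariant under $\T$, so we may keep in $\cN_0$ only complete orbits.

Consider the triples $(c,w,\eta)$ with $(c,w)\in\cN_0$, $w=w_\eta^c$ and $(\eta,c)$ not exceptional. By Lemma \ref{mixed}, for fixed $(c,w)$ the admissible $\eta$ have codimension $2d-2$. So these triples form a set of dimension at most $\dim\cP$. The fibers of its projection to $\cP$ contain circles, so the image has positive codimension.

Discard this image, the definable null set of Proposition \ref{generic}, and, if $p\ge1$, the set where all $\theta_j=\theta_{j'}$. Normalize the maximizers by $c_1>0$. Up to a null set, what remains is a finite union of open cells with the following property: over each cell the normalized maximizers are finitely many distinct analytic functions, and every relation $\overline{c^\nu}\in\T c^{\nu'}$ holds identically or nowhere. This gives (R1). Lemma \ref{smooth} gives (R2) for the nonexceptional maximizers.

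It remains to consider $p=0$ and a real maximizer $c$. Put $w=w^c$. Then $4c=x_+-x_-$, where $x_\pm$ belongs to the face $F_\pm$ of $K$ on which $\pm w$ is maximal.

\smallskip\noindent\emph{Bodies with $C^1$ boundary.}
Take a real $y\ne0$ with $w(y)=0$, and let $R>0$. The tangent cones of $K$ at $x_\pm$ are half-spaces. So $K$ contains the points $\frac12(x_++x_-)+Xc+Yy$ with $|X|+|Y|/R\le2$ and $|Y|$ sufficiently small. Hence $z=(1-r^2/R^2)^{1/2}c+iry$ belongs to $\cE$ for small $r$. But
\[
h_\theta(z)-h_\theta(c)=\tfrac12r^2\Big(\sum\theta_jy_j^2/c_j^2-R^{-2}\Big)+O(r^4),
\]
which is positive for large $R$ and small $r$. Thus there are no real maximizers.

\smallskip\noindent\emph{Simple polytopes.}
The points of $\cN_\R$ at which $4c$ lies on the relative boundary of $F_+-F_-$ form a set of dimension at most $d-2$. Since $\theta_j=w_jc_j$, for each frame they occur only for a null set of $\theta$, which we discard. So we can take $x_\pm$ in the relative interior of $F_\pm$. Refining the cells, we may also assume that $F_\pm$ are constant on each of them.

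Let $g_l\ge0$ be the facet inequalities of $K$, and let $I_\pm=\{l:g_l(x_\pm)=0\}$. Since $K$ is simple, each of the two systems $(g_l^0)_{l\in I_\pm}$ is independent, and
\[
\pm w(x_\pm-x)=4\sum_{l\in I_\pm}\lambda_l^\pm g_l(x),
\]
where the $\lambda_l^\pm$ are positive and continuous in $\theta$. Put $\delta_l^\pm=g_l(x_\mp)$. Then $g_l^0(c)=\mp\delta_l^\pm/4$, and $\delta_l^\pm=0$ exactly when $l\in I_+\cap I_-$. Below, sums over $l$ run over both signs and all $l\in I_\pm$. A prime means that the terms with $\delta_l^\pm=0$ are omitted.

On $Y=\{y\in\R^d:g_l^0(y)=0\text{ for }l\in I_+\cap I_-\}$ define
\[
\langle y,\tilde y\rangle=8{\sum_l}'\lambda_l^\pm g_l^0(y)g_l^0(\tilde y)/\delta_l^\pm .
\]
Then $c\in Y$ and $\langle c,y\rangle=w(y)$. We claim that
\begin{equation}\label{fat}
\sum_j\theta_jy_j^2/c_j^2<\langle y,y\rangle\qquad\text{for }0\ne y\in Y,\ w(y)=0 .
\end{equation}
Let $\eps>0$. Choose $e_\pm\in\R^d$ with $g_l^0(e_\pm)=4g_l^0(y)^2/\delta_l^\pm+\eps$ for $l\in I_\pm$, where the first term is omitted if $\delta_l^\pm=0$. Put $\tilde x_\pm=x_\pm+r^2e_\pm$. For small $r$, every facet satisfies
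\[
g_l(\tilde x_\pm)\ge0,\qquad g_l(\tilde x_+)g_l(\tilde x_-)\ge4r^2g_l^0(y)^2 .
\]
This says that the ellipse with center $\frac12(\tilde x_++\tilde x_-)$ and vector $z=\frac14(\tilde x_+-\tilde x_-)+iry$ lies in $K$. By \eqref{taylor},
\[
h_\theta(z)-m(\theta)=\tfrac12r^2\Big(\sum_j\theta_jy_j^2/c_j^2-\langle y,y\rangle-2\eps\sum_l\lambda_l^\pm\Big)+O(r^3).
\]
Since $c$ is nondegenerate and $\eps$ is arbitrary, \eqref{fat} follows. In particular, $\langle\cdot,\cdot\rangle$ is an inner product on $Y$.

Identify $\R^{d-1}$ with the space of real forms $s=\sum s_j\ell_j$ with $s(c)=0$. Let $y\in Y$ represent the restriction of $s$ to $Y$; then $w(y)=0$. For $\delta_l^\pm>0$ put $\beta_l^\pm=\pm4g_l^0(y)/\delta_l^\pm$. The identity
\[
s=2\sum_l\pm\lambda_l^\pm\beta_l^\pm g_l^0
\]
then holds on $Y$. Choose the remaining $\beta_l^\pm$, linearly in $s$, so that it holds on $\R^d$.

The kernel with the functions $\lambda_l^\pm g_l$ and the points $\omega=\pm e^{i\beta_l^\pm}$ has mass $1$. Its form satisfies
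\[
v=w-is+O(|s|^2),\qquad v(c)=\tfrac12\sum_l\lambda_l^\pm\delta_l^\pm e^{i\beta_l^\pm}=1-\tfrac12\langle y,y\rangle+O(|s|^3).
\]
After rescaling by $1/v(c)$ we get
\[
\Re U-\log\tau=\tfrac12\sum_js_j^2c_j^2/\theta_j-\tfrac12\langle y,y\rangle+O(|s|^3).
\]
This quadratic form is positive definite, by \eqref{fat} and the Cauchy--Schwarz inequality applied to $\langle y,y\rangle=\sum s_jy_j$. For nearby $\theta$ keep the same functions $\beta_l^\pm(s)$, and use $\lambda_l^\pm(\theta)$ and $c(\theta)$. This gives (R2).
\end{proof}

The additional assumption for $p=0$ was used only for real maximizers. So for any tame body, \eqref{main} holds for almost every $(\ell,\theta)$ for which no extremal ellipse is a segment. The case of a segment on a general nonsmooth body is not settled here, apart from Theorem \ref{th3}.

\begin{proof}[Proof of Theorem \ref{th2}]
Here $K$ is given by the inequalities $|\sum\pm x_j|\le1$, and $\cE$ by $|\sum\pm c_j|\le1/2$. Thus $c\in\cE$ exactly when the convex polygon $\sum_j[-2c_j,2c_j]\subset\C$ lies in the closed unit disc. Its boundary is made up of the $2d$ vectors $\pm4c_j$. Assume that they are nonzero, and write $2|c_j|=\sin\alpha_j$ with $0<\alpha_j\le\pi/2$.

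Erect on each side the outer half-strip perpendicular to it. These half-strips do not overlap. The one on a side of length $2\sin\alpha_j$ cuts from $\T$ an arc of length at least $2\alpha_j$, with equality only if the ends of the side have equal moduli. Hence $\sum\alpha_j\le\pi/2$. In the case of equality all the vertices lie on one circle about $0$, and adding the central angles shows that its radius is $1$. Conversely, positive $\alpha_j$ with sum $\pi/2$, taken in any order, give a symmetric polygon inscribed in $\T$. Therefore
\[
m(\theta)=\max\Big\{\sum\theta_j\log\big(\tfrac12\sin\alpha_j\big):\alpha_j>0,\ \sum\alpha_j=\pi/2\Big\}.
\]
This function of $\alpha$ has a negative definite Hessian. At its unique maximum, $\theta_j\cot\alpha_j$ does not depend on $j$. For $\theta=k/n$ this means $\tan\alpha_j=k_j/\lambda$, so $M(x^k)=2e^{nm(\theta)}$ is the expression in the theorem. The maximizers are obtained by choosing the order and the signs of the sides, and (R1) follows.

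Near a maximizer $c$, take $d$ consecutive vertices $V_1,\dots,V_d$ as coordinates. They are independent linear forms of the type $2\sum\pm z_j$. At $c$, all signed sums other than $\pm V_l$ lie in the open disc. So locally $\cE$ is the polydisc $|V_l|\le1$, and $w^c=\sum\lambda_lV_l/V_l(c)$, where $\lambda_l$ is the derivative of $h_\theta$ with respect to $\log|V_l|$.

For distinct $V,V'\in\T$ we have $\Re\frac{V}{V-V'}=\frac12$. Hence $\lambda_l$ is the mean of the two $\theta_j$ belonging to the sides that meet at $V_l$, and in particular $\lambda_l>0$. Together with the negative definite Hessian on the torus $|V_l|=1$, modulo rotations, this proves that $c$ is nondegenerate.

It also shows that near $(c,w^c)$ the set $\cN$ is smoothly parametrized by the points $z$ of this torus and the vectors $(\lambda_l)\in\Sigma$. The functions $\frac12\lambda_l(1\mp\frac12V_l(x))$ with the points $\omega=\pm1/V_l(z)$ give a smooth family of kernels of mass $1$ and form $\sum\lambda_lV_l/V_l(z)$. By Lemma \ref{smooth}, every $\theta\in\Sigma$ is regular, and Proposition \ref{regular} applies.
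\end{proof}

\section{Proof of Theorem \ref{th3}}

The lower bound is contained in Proposition \ref{lower}. Let $(\ell,\theta)$ be as in Proposition \ref{generic}, and let $\cM$ be the set of maximizers. We may assume that $n$ is large. Below, $C$ and $\eps$ denote positive constants independent of $k$.

Choose a smooth, strongly convex, $\T$-invariant body $\cD$ with $\cE\subset\cD\subset(1+1/n)\cE$. Then
\begin{equation}\label{decay}
|\ell^k(z)|\le C\|\ell^k\|_\cE\,e^{-\eps n\dist(z,\cM)^2},\qquad z\in\cD .
\end{equation}
By homogeneity it suffices to check this on $\cE$. Away from $\cM$ it follows by compactness. Near $\cM$, let $c\in\cM$ be nearest to $z$. Nondegeneracy and $|k-n\theta|\le R\sqrt n$ give
\[
\log|\ell^k(z)/\ell^k(c)|\le-\eps n|z-c|^2+C\sqrt n\,|z-c|,
\]
which implies \eqref{decay}.

For $\vartheta\in\Sigma$ and $\phi\in\T^d$, maximize $\sum\vartheta_j\log r_j-\|w\|_\cD$ over the forms with $w_j=r_j\phi_j$, $r_j>0$. The Hessian in $r$ is negative definite, so the maximum point is unique and smooth in $(\vartheta,\phi)$. Let $z\in\partial\cD$ be the point with $w(z)=\|w\|_\cD$. The critical point equations are
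\[
\Re(w_jz_j)=\vartheta_j .
\]
Adding them gives $\|w\|_\cD=1$. We have obtained an embedding of $\Sigma\times\T^d$ into $\cN(\cD)$. For each fixed $\vartheta$, Cauchy's formula gives
\[
\ell^k(x)=\frac{k!}{n!\,(2\pi i)^d}\int_{\phi\in\T^d}w(x)^n\prod_jw_j^{-k_j}\,\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_d}{w_d},
\]
and $L(w^n)\le2$ by Proposition \ref{upper}.

We average this formula over the ball $|\vartheta-k/n|\le n^{-1/2}$, whose volume is of order $n^{-(d-1)/2}$. On this ball Stirling's formula gives $k!/n!\le Cn^{(d-1)/2}\vartheta^k$. By \eqref{decay},
\[
\vartheta^k\prod|w_j|^{-k_j}=|\ell^k(z)|\prod\Big(1+\frac{(\Im w_jz_j)^2}{\vartheta_j^2}\Big)^{-k_j/2}\le C\|\ell^k\|_\cE\,e^{-\eps n\Delta^2},
\]
where $\Delta$ is the distance from $(z,w)$ to the finite union of circles $\{(c,w^c):c\in\cM\}$. Here we used
\[
w_j-\theta_j/c_j=\big(w_j(c_j-z_j)+(w_jz_j-\theta_j)\big)/c_j .
\]
The functions $\vartheta_j=\Re(w_jz_j)$ and $\log w_j$ have bounded gradients in $(z,w)$, since $|w_j|\ge\vartheta_j/|z_j|\ge\eps$. So the averaged integral is dominated by an integral with respect to the $(2d-1)$-dimensional area $\mathcal H$:
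\[
L(\ell^k)\le C\|\ell^k\|_\cE\;n^{d-1}\int_{\cN(\cD)}e^{-\eps n\Delta^2}\,d\mathcal H .
\]

The sets $\cN(\cD)$ are uniformly bi-Lipschitz images of convex hypersurfaces. Hence their area in any ball of radius $r$ is at most $Cr^{2d-1}$. Covering the circles by such balls, we see that $\{\Delta\le r\}$ has area at most $Cr^{2d-2}$. The last integral is therefore at most $Cn^{-(d-1)}$, and
\[
L(\ell^k)\le C\|\ell^k\|_\cE\le CM(\ell^k).
\]
This proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{ABL} G. Alpan, T. Bayraktar and N. Levenberg, \emph{Widom factors in $\C^n$}, arXiv:2504.17727.

\bibitem{B} T. Bloom, \emph{Some applications of the Robin function to multivariable approximation theory}, J. Approx. Theory 92 (1998).

\bibitem{BC} T. Bloom and J.-P. Calvi, \emph{On the multivariate transfinite diameter}, Ann. Polon. Math. 72 (1999).

\bibitem{BERW} B. Buchecker, B. Eichinger, O. Rubin and A. Wennman, \emph{Chebyshev polynomials on a Jordan arc}, arXiv:2608.13445.

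\bibitem{BLM} D. Burns, N. Levenberg and S. Ma`u, \emph{Exterior Monge--Amp\`ere solutions}, Adv. Math. 222 (2009); arXiv:math/0607643.

\bibitem{CSYZ} J. S. Christiansen, B. Simon, P. Yuditskii and M. Zinchenko, \emph{Asymptotics of Chebyshev polynomials, II. DCT subsets of $\R$}, Duke Math. J. 168 (2019).

\bibitem{DF} M. Dressler, S. Foucart, M. Joldes, E. de Klerk, J. B. Lasserre and Y. Xu, \emph{Optimization-aided construction of multivariate Chebyshev polynomials}, arXiv:2405.10438.

\bibitem{DM1} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994).

\bibitem{DM2} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996).

\bibitem{EZ} H. Ehlich and K. Zeller, \emph{\v Ceby\v sev-Polynome in mehreren Ver\"anderlichen}, Math. Z. 93 (1966).

\bibitem{G} W. B. Gearhart, \emph{Some Chebyshev approximations by polynomials in two variables}, J. Approx. Theory 8 (1973).

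\bibitem{KP} T. K\"ovari and Ch. Pommerenke, \emph{On Faber polynomials and Faber expansions}, Math. Z. 99 (1967).

\bibitem{Le} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981).

\bibitem{Ma} S. Ma`u, \emph{Extremal functions for real convex bodies: simplices, strips, and ellipses}, arXiv:1908.07118.

\bibitem{MY} I. Moale and P. Yuditskii, \emph{On complex (non analytic) Chebyshev polynomials in $\C^2$}, arXiv:1002.2060.

\bibitem{NX} D. J. Newman and Y. Xu, \emph{Tchebycheff polynomials on a triangular region}, Constr. Approx. 9 (1993).

\bibitem{R} R. M. Range, \emph{Holomorphic Functions and Integral Representations in Several Complex Variables}, Springer, 1986.

\bibitem{S} Y. Sarantopoulos, \emph{Bounds on the derivatives of polynomials on Banach spaces}, Math. Proc. Cambridge Philos. Soc. 110 (1991).

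\bibitem{W} H. Widom, \emph{Extremal polynomials associated with a system of curves in the complex plane}, Adv. Math. 3 (1969).

\bibitem{X} Y. Xu, \emph{On polynomials of least deviation from zero in several variables}, Experiment. Math. 13 (2004).

\end{thebibliography}
\end{document}
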